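\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
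\DeclareMathOperator{\Ext}{Ext}

\title[Vector bundles on $\pp^1$: a short proof of Larson's theorem]{A short proof of Larson's theorem on the moduli stack of vector bundles on $\pp^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of H.~Larson's description of the integral Chow and cohomology rings of the stack $\B_{r,d}$ of vector bundles on $\pp^1$ bundles. In any bounded range of degrees, $\B_{r,d}$ may be replaced by the quotient of a smooth projective Quot scheme by $\GL_2$. One formula for the diagonal of this Quot scheme then yields the integral generators, the absence of torsion, and the comparison with cohomology. The rational generators are shown to be independent by evaluating them on sums of line bundles. The argument for Chow rings is the same over every field, and uses neither higher Chow groups nor a computation of relations.
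\end{abstract}

\maketitle

\section{Introduction}

In this paper, we reprove the main theorem of H.~Larson's article \cite{L}. Fix a field $k$ and integers $r \geq 1$ and $d$. Let $\B_{r,d}$ be the stack whose objects over a $k$-scheme $S$ are pairs $(W,E)$, where $W$ is a rank $2$ bundle on $S$ and $E$ is a bundle of rank $r$ and fiber degree $d$ on $\pp W$. Write $(\W,\E)$ for the universal pair and $\pi$ for the projection of any $\pp^1$ bundle to its base. Put $w_i = c_i(\W)$ and $z = c_1(\O_{\pp\W}(1))$. By the projective bundle formula, the equations
\[ c_i(\E) = \pi^*a_i + (\pi^*a_i')\,z \qquad (1 \leq i \leq r) \]
define classes $a_i \in A^i(\B_{r,d})$ and $a_i' \in A^{i-1}(\B_{r,d})$, with $a_1' = d$. In statements about cohomology, we take $k = \cc$ and use singular cohomology with integer coefficients.

\begin{theorem}[Larson {\cite[Theorem 1.1]{L}}] \label{main}
The classes $w_1, w_2, a_1, \ldots, a_r, a_2', \ldots, a_r'$ freely generate the $\qq$-algebra $A^*_\qq(\B_{r,d})$. The ring $A^*(\B_{r,d})$ embeds in $A^*_\qq(\B_{r,d})$, and its image is generated by $w_1$, $w_2$ and the classes $c_j(\pi_*\E(m))$ with $j, m \geq 0$. The cycle class map identifies $A^*(\B_{r,d})$ with $H^{2*}(\B_{r,d})$, and the odd cohomology vanishes.
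\end{theorem}

The same argument treats the stack $\B^\dagger_{r,d}$ of bundles on a fixed $\pp^1$, obtained from $\B_{r,d}$ by trivializing $\W$. Set
\[ a(t) = 1 + a_1t + \ldots + a_rt^r \qquad \text{and} \qquad b(t) = d + a_2't + \ldots + a_r't^{r-1}. \]

\begin{theorem}[Larson {\cite[Theorem 1.2]{L}}] \label{m2}
The classes $a_1, \ldots, a_r, a_2', \ldots, a_r'$ freely generate $A^*_\qq(\B^\dagger_{r,d})$. The ring $A^*(\B^\dagger_{r,d})$ embeds in it, with image generated by the coefficients of $a(t)$ and of
\[ F(t) = \exp\left( \int_0^t \frac{d \cdot a(u) - b(u)}{u \, a(u)} \, du \right). \]
The cycle class map identifies $A^*(\B^\dagger_{r,d})$ with $H^{2*}(\B^\dagger_{r,d})$.
\end{theorem}

The proof in \cite{L} is the only earlier proof of Theorem \ref{main} that we know. Ours differs from it in the following ways.
\begin{enumerate}
\item In \cite{L}, the integral statements have three separate proofs. Generators come from a presentation due to Bolognesi and Vistoli \cite{BV}. Torsion is excluded by an induction over splitting loci, using higher Chow groups and a theorem of Suslin. Cohomology requires a second induction. Here all three statements are read off from the single identity \eqref{key}, and splitting loci appear only in a dimension count.
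\item In \cite{L}, the rational Chow ring is found by resolving a degeneracy locus, computing the leading terms of the resulting relations, and eliminating variables. Here the absence of relations comes down to the fact that a monic polynomial over $\cc \times \cc$ is a product of linear factors (Lemma \ref{indep}).
\item In \cite{L}, torsion-freeness is proved over $\cc$ and carried to other fields by comparing ranks. Here no such step is needed.
\end{enumerate}
The longer route does give further information, such as the injectivity of push forward from each splitting locus, which we do not pursue.

\begin{remark}
The techniques we use are borrowed. Approximating the stack of bundles on a curve by Quot schemes of torsion quotients is an idea of Bifet, Ghione and Letizia \cite{BGL}. Hoskins and Pepin Lehalleur \cite{HPL} developed it for motives, and observed that the motive of $\B^\dagger_{r,d}$ is Tate. The Chow rings of Quot schemes on a fixed $\pp^1$ were determined by Str{\o}mme \cite{S}. The use of a decomposed diagonal follows Ellingsrud and Str{\o}mme \cite[Theorem 2.1]{ES} (see also Beauville \cite{Be}), and the section that cuts out our diagonal appears, for example, in work of Marian and Negu\c{t} \cite{MN}. The rational cohomology of $\B^\dagger_{r,d}$ goes back to Atiyah and Bott \cite{AB}, and Heinloth and Schmitt \cite{HS} prove independence of the Atiyah--Bott classes by pulling back to torus bundles. Our contribution is to observe that these ideas, applied over $\BGL_2$, combine to give a quick proof of all of Theorem \ref{main}. We prove what we need of them below, and assume no result from these papers or from \cite{L}.
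\end{remark}

Section \ref{prelim} lists the standard facts that we use. In Section \ref{approx}, we compare $\B_{r,d}$ with a Quot scheme, decompose the diagonal, and obtain integral generators. Section \ref{rat} treats the rational Chow ring, and Section \ref{integral} completes the proofs of both theorems.

\section{Preliminaries on equivariant Chow rings} \label{prelim}

Each finite type stack whose Chow ring we consider has the form $[X/G]$, where $G$ is a product of general linear groups and $X$ is a smooth quasi-projective scheme with a linearized action. In a bounded range of degrees, its Chow and cohomology groups are those of the smooth scheme $(X \times U)/G$. Here $U$ is an open subset of a representation, with free action and with complement of large codimension \cite{EG}. The usual intersection theory of smooth schemes therefore applies. In particular, coherent sheaves have integral Chern classes, and we have the following.
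\begin{enumerate}
\item[(P1)] Suppose $\mathcal{Y}$ is open in a vector bundle (possibly of rank $0$) over $\mathcal{X}$, with complement of codimension at least $c$. Then pullback from $\mathcal{X}$ to $\mathcal{Y}$ is bijective on $A^i$ for $i < c$, and on $H^j$ for $j < 2c-1$.
\item[(P2)] We have $A^*(\BGL_2 \times \BGL_1^n) = \zz[w_1,w_2,x_1,\ldots,x_n]$, where the variables are the Chern classes of the universal bundles. The cycle class map $\cl$ is an isomorphism from this ring onto the whole cohomology ring.
\item[(P3)] In both theories, proper push forward satisfies the projection formula and commutes with smooth base change. The map $\cl$ respects products, pullbacks and proper push forwards \cite[Chapters 1, 8, 19]{F}.
\item[(P4)] If a section of a rank $n$ bundle $V$ has zero scheme $Z$ of pure codimension $n$, then $[Z] = c_n(V)$ \cite[Proposition 14.1]{F}.
\item[(P5)] If $V$ is a vector bundle on $\pp W$ with $R^1\pi_*V = 0$, then $\ch(\pi_*V) = \pi_*(\ch(V)\,\td(T_\pi))$, by Grothendieck--Riemann--Roch \cite[Theorem 15.2]{F}.
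\end{enumerate}
Our $\pp W$ parametrizes lines in $W$. Thus $z^2 + w_1z + w_2 = 0$ and $c_1(T_\pi) = 2z + w_1$, where we omit $\pi^*$ from the notation.

\section{Approximation of the moduli stack} \label{approx}

From now on we drop the subscripts $r,d$. Recall that $\B^\dagger$ is a smooth algebraic stack of pure dimension $-r^2$ (see \cite{H}), and that $\B = [\B^\dagger/\GL_2]$. Let $m$ be a positive integer such that
\[ N := d + mr > 0, \]
and let $\U_m \subset \B$ be the open substack where $\E(m)$ is globally generated on fibers. Over $\U_m$, the sheaves $\pi_*\E(m-1)$ and $\pi_*\E(m)$ are locally free and commute with base change, since the corresponding $R^1\pi_*$ vanish. Choosing bases of $\W$ and $\pi_*\E(m)$ presents $\U_m$, in the usual way, as a quotient of the kind considered in Section \ref{prelim}.

Codimensions in $\B$ can be computed on $\B^\dagger$ and over $\overline{k}$. Given a bundle $E$ on $\pp^1$ of rank $r$ and degree $d$, write
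\[ E(m) \cong \O(e_1) \oplus \cdots \oplus \O(e_r), \qquad e_1 \leq \cdots \leq e_r. \]
The $e_j$ sum to $N$, so $e_r \geq N/r$. Since $\dim \Aut(E) = r^2 + h^1(E^\vee \otimes E)$, the locus of bundles isomorphic to $E$ has codimension
\begin{equation} \label{codim}
h^1(E^\vee \otimes E) \geq h^1(\O(e_1 - e_r)) \geq e_r - e_1 - 1.
\end{equation}
The open substacks $\U_m$ exhaust $\B$, and each contains finitely many of these loci. Outside $\U_m$ we have $e_1 \leq -1$, so the complement of $\U_m$ has codimension at least $N/r$. By (P1), the groups $A^i(\U_m)$ and $H^j(\U_m)$ stabilize as $m$ grows. Their stable values are $A^i(\B)$ and $H^j(\B)$.

\subsection{Quot schemes}
Let $Q_m$ be the Quot scheme of length $N$ quotients $\O_{\pp^1}^{\oplus r} \to T$. The kernel $K$ of such a quotient is locally free of rank $r$, so $\Ext^1(K,T) = 0$ and $\dim \Hom(K,T) = rN$. Hence $Q_m$ is projective and smooth of pure dimension $rN$ \cite[Theorem 2.2.4, Proposition 2.2.8]{HL}. The group $\GL_2$ acts on it through $\pp^1$, and we obtain a smooth projective morphism
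\[ q \colon \Q_m := [Q_m/\GL_2] \longrightarrow \BGL_2. \]
On the $\pp^1$ bundle $\pp\W$ over $\Q_m$, there is a universal sequence
\[ 0 \to \K \to \O^{\oplus r} \to \T \to 0. \]
The vector bundle $\K^\vee(-m)$ has rank $r$ and fiber degree $d$, so it defines a map $\Q_m \to \B$. We keep the same names for bundles and classes pulled back along this map. Thus $\K^\vee = \E(m)$.

\begin{Lemma} \label{quot}
The map $\Q_m \to \B$ factors through $\U_m$. It induces isomorphisms on $A^i$ for $i < N/r$, and on $H^j$ for $j < 2N/r - 1$.
\end{Lemma}

\begin{proof}
A map of vector bundles $K \to \O^{\oplus r}$ on a $\pp^1$ bundle is injective with cokernel flat over the base exactly when it is injective on every fiber. After dualizing, an object of $\Q_m$ is therefore an object $(W,E)$ of $\B$ together with a map
\[ s \colon \O^{\oplus r} \to E(m) \]
whose determinant does not vanish identically on any fiber. Such an $s$ cannot exist if $E(m)$ has a summand of negative degree on some fiber. So $\Q_m$ is an open substack of the vector bundle $(\pi_*\E(m))^{\oplus r}$ over $\U_m$. By (P1), it remains to show that its complement has codimension at least $N/r$.

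Fix $E$ with $e_1 \geq 0$, and choose $e_1+1$ distinct points of $\pp^1_{\overline{k}}$. Since every $e_j \geq e_1$, evaluation at these points is a linear surjection from $\Hom(\O^{\oplus r},E(m))$ onto the space of $(e_1+1)$-tuples of $r \times r$ matrices. If $\det s = 0$, then all these matrices are singular, which is a condition of codimension $e_1+1$. Adding \eqref{codim}, the part of the complement lying over the locus of $E$ has codimension at least
\[ (e_1 + 1) + (e_r - e_1 - 1) = e_r \geq N/r. \qedhere \]
\end{proof}

\subsection{The diagonal}
We first recall Beilinson's resolution \cite{Bei} in our setting. Over $\Q_m$, the diagonal of the fiber square of $\pp\W$ is the zero divisor of the wedge product $\O(-1,-1) \to \det\W$. Its ideal sheaf is therefore $\O(-1,-1) \otimes \det\W^\vee$. Tensor the ideal sheaf sequence with $\E(m)$ from the first factor, and push forward to the second. As $R^1\pi_*\E(m-1) = 0$, the result is an exact sequence of vector bundles
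\begin{equation} \label{res}
0 \to (\pi^*\V_1)(-1) \to \pi^*\V_0 \to \E(m) \to 0,
\end{equation}
where $\V_0 = \pi_*\E(m)$ and $\V_1 = \pi_*\E(m-1) \otimes \det\W^\vee$.

\begin{Lemma} \label{diag}
There are finitely many classes $\alpha_\nu, \beta_\nu \in A^*(\Q_m)$, with each $\alpha_\nu$ an integer polynomial in the Chern classes of $\V_0$ and $\V_1$, such that
\begin{equation} \label{key}
\xi = \sum_\nu \alpha_\nu \cdot q^*q_*(\beta_\nu \, \xi)
\end{equation}
for every $\xi \in A^*(\Q_m)$. The same identity holds for every $\xi \in H^*(\Q_m)$, with $\alpha_\nu$ and $\beta_\nu$ replaced by their cycle classes.
\end{Lemma}

\begin{proof}
Let $p_1,p_2$ be the projections of $\Q_m \times_{\BGL_2} \Q_m = [(Q_m \times Q_m)/\GL_2]$, and let $\Delta$ be its diagonal. The $\pp^1$ bundle over this product carries two quotients $\T_1, \T_2$ of $\O^{\oplus r}$, with kernels $\K_1,\K_2$. Since $\T_2$ is flat with finite support over the base, $V \mapsto \pi_*(V \otimes \T_2)$ is an exact functor from vector bundles to vector bundles. It multiplies ranks by $N$ and commutes with base change.

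The composite $\K_1 \to \O^{\oplus r} \to \T_2$ is a section of the rank $rN$ bundle
\[ \mathcal{H} := \pi_*(\K_1^\vee \otimes \T_2). \]
After any base change, this section vanishes if and only if $\O^{\oplus r} \to \T_2$ factors through $\T_1$. Both quotients are flat of length $N$, so this happens if and only if they are equal. The zero scheme is thus $\Delta$, which has codimension $rN$. By (P4), we get $[\Delta] = c_{rN}(\mathcal{H})$.

Now \eqref{res}, pulled back from the first factor, is a resolution of $\K_1^\vee$. Applying our exact functor to it gives
\[ 0 \to p_1^*\V_1 \otimes p_2^*\pi_*(\T(-1)) \to p_1^*\V_0 \otimes p_2^*\pi_*\T \to \mathcal{H} \to 0. \]
The Chern classes of a tensor product are integer polynomials in those of its factors. Together with the Whitney formula, this shows that
\[ [\Delta] = \sum_\nu p_1^*\alpha_\nu \cdot p_2^*\beta_\nu \]
with $\alpha_\nu$ of the required form. By (P3), in either theory,
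\[ \xi = p_{1*}([\Delta] \cdot p_2^*\xi) = \sum_\nu \alpha_\nu \cdot p_{1*}p_2^*(\beta_\nu\,\xi) = \sum_\nu \alpha_\nu \cdot q^*q_*(\beta_\nu\,\xi). \qedhere \]
\end{proof}

The point of \eqref{key} is that, by (P2), the coefficients $q_*(\beta_\nu\,\xi)$ lie in $\zz[w_1,w_2]$. In particular, every $\xi$ is a polynomial in $w_1,w_2$ and the $\alpha_\nu$. Combining this with Lemma \ref{quot}, we obtain the integral generators.

\begin{Corollary} \label{gens}
The ring $A^*(\Q_m)$ is generated by $w_1$, $w_2$ and the Chern classes of $\pi_*\E(m-1)$ and $\pi_*\E(m)$. For $i < m + d/r$, every element of $A^i(\B)$ is an integer polynomial in these classes. \qed
\end{Corollary}

\section{The rational Chow ring} \label{rat}

\begin{Lemma} \label{ratgens}
The classes $w_1,w_2,a_1,\ldots,a_r,a_2',\ldots,a_r'$ generate $A^*_\qq(\B)$.
\end{Lemma}

\begin{proof}
By Lemma \ref{quot}, it suffices to show that the subalgebra $R \subset A^*_\qq(\Q_m)$ generated by these classes is everything, for each $m$. Since $z^2 = -w_1z - w_2$, the subspace $R + Rz$ is a subalgebra of $A^*_\qq(\pp\W)$. It contains $z$ and the Chern classes of $\E$ and $T_\pi$, and $\pi_*$ maps it to $R$. By (P5), the components of the Chern characters of $\pi_*\E(m-1)$ and $\pi_*\E(m)$ lie in $R$. Hence so do their Chern classes, and Corollary \ref{gens} applies.
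\end{proof}

To rule out relations, we test them on sums of line bundles. Let $L_1,\ldots,L_r$ be the universal line bundles on $\BGL_2 \times \BGL_1^r$, and put $x_j = c_1(L_j)$. For each $\vec{n} \in \zz^r$ with $\sum n_j = d$, the bundle $\bigoplus_j (\pi^*L_j)(n_j)$ on $\pp\W$ defines a map
\[ g_{\vec{n}} \colon \BGL_2 \times \BGL_1^r \to \B. \]

\begin{Lemma} \label{indep}
Let $P$ be a polynomial with rational coefficients in $2r+1$ variables. If the class $P(w_1,w_2,a_1,\ldots,a_r,a_2',\ldots,a_r')$ is killed by every $g_{\vec{n}}^*$, then $P = 0$. In particular, the generators in Lemma \ref{ratgens} are algebraically independent.
\end{Lemma}

\begin{proof}
Regard $w = (w_1,w_2)$, $x = (x_1,\ldots,x_r)$ and $n = (n_1,\ldots,n_r)$ as variables, and define $\phi_i,\phi_i' \in \zz[w,x,n]$ by
\begin{equation} \label{split}
\prod_{j=1}^r (y + x_j + n_jz) \equiv y^r + \sum_{i=1}^r (\phi_i + \phi_i'z)\,y^{r-i} \pmod{z^2 + w_1z + w_2}.
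\end{equation}
By the Whitney formula, $g_{\vec{n}}^*a_i = \phi_i(w,x,\vec{n})$ and $g_{\vec{n}}^*a_i' = \phi_i'(w,x,\vec{n})$. By (P2), the hypothesis says that the polynomial
\[ P(w,\phi_1,\ldots,\phi_r,\phi_2',\ldots,\phi_r') \in \qq[w,x,n] \]
vanishes whenever $n$ is specialized to an integer point of the hyperplane $\sum n_j = d$. These points are Zariski dense in the hyperplane. So the polynomial vanishes at all complex points $(w,x,n)$ with $\sum n_j = d$.

Now take any point $(w_1,w_2,u_1,\ldots,u_r,u_2',\ldots,u_r') \in \cc^{2r+1}$ with $w_1^2 \neq 4w_2$, and set $u_1' = d$. The ring $D = \cc[z]/(z^2+w_1z+w_2)$ is isomorphic to $\cc \times \cc$. Therefore
\begin{equation} \label{monic}
y^r + \sum_{i=1}^r (u_i + u_i'z)\,y^{r-i} \in D[y]
\end{equation}
factors as $\prod_j (y + x_j + n_jz)$ for some $x_j,n_j \in \cc$. Comparing with \eqref{split}, we find $\phi_i(w,x,n) = u_i$ and $\phi_i'(w,x,n) = u_i'$. In particular, $\sum n_j = \phi_1' = d$. Hence $P$ vanishes at the chosen point. Such points are dense in $\cc^{2r+1}$, so $P = 0$.
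\end{proof}

The complex numbers serve here only to evaluate a polynomial over $\qq$. The ground field $k$ remains arbitrary.

\section{The integral Chow ring} \label{integral}

\begin{Lemma} \label{free}
The ring $A^*(\B)$ is torsion-free, and $\cl \colon A^*(\B) \to H^*(\B)$ is bijective.
\end{Lemma}

\begin{proof}
By Lemma \ref{quot}, it suffices to prove both claims for each $\Q_m$. We use \eqref{key}, together with the equalities $A^*(\BGL_2) = \zz[w_1,w_2] = H^*(\BGL_2)$.

If $\xi \in A^*(\Q_m)$ is torsion, or if $\cl(\xi) = 0$, then each $q_*(\beta_\nu\,\xi) \in A^*(\BGL_2)$ has the same property, and so is zero. Hence $\xi = 0$. If instead $\xi$ is any cohomology class, then each $q_*(\beta_\nu\,\xi) \in H^*(\BGL_2)$ is in the image of $\cl$. Hence so is $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Lemmas \ref{ratgens} and \ref{indep}. Lemma \ref{free} gives the embedding of $A^*(\B)$ in $A^*_\qq(\B)$ and the statements about cohomology. The integral generators are supplied by Corollary \ref{gens}, on letting $m$ grow.
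\end{proof}

\begin{remark}
The sheaf $\pi_*\E(m)$ need not be locally free on all of $\B$. Corollary \ref{gens} involves only restrictions to $\U_m$, where the relevant higher direct images vanish. So Theorem \ref{main} holds whether one uses the Chern classes of the sheaves $\pi_*\E(m)$ or of the complexes $R\pi_*\E(m)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{m2}]
Repeat the arguments above with the trivial group in place of $\GL_2$, so that $\W$ is trivial and $w_1 = w_2 = 0$. Only the last paragraph of the proof of Lemma \ref{indep} changes, because now $D = \cc[z]/(z^2)$. By Hensel's lemma, \eqref{monic} still splits into linear factors whenever $y^r + \sum u_iy^{r-i}$ has distinct roots, and this is again a dense condition.

We obtain the statements about $A^*_\qq(\B^\dagger)$ and about cohomology. We also find that the maps $g_{\vec{n}}^*$ are jointly injective on $A^*_\qq(\B^\dagger)$, and that $A^*(\B^\dagger)$ is torsion-free and generated by the Chern classes of the $R\pi_*\E(m)$. It remains to prove that the Chern polynomial of $R\pi_*\E(m)$ is
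\begin{equation} \label{series}
c_t(R\pi_*\E(m)) = F(t)\,a(t)^{m+1} \qquad \text{for all } m \in \zz.
\end{equation}
Indeed, the case $m = -1$ shows that the coefficients of $F(t)$ are integral classes, and the general case shows that, with the $a_i$, they generate.

We check \eqref{series} after applying $g_{\vec{n}}^*$. The class $c_t(\E) = a(t) + zt\,b(t)$ pulls back to $\prod_j (1 + x_jt + n_jzt)$. Since $z^2 = 0$, this gives
\[ g_{\vec{n}}^*\,a(t) = \prod_j (1+x_jt) \qquad \text{and} \qquad g_{\vec{n}}^*\,\frac{b(t)}{a(t)} = \sum_j \frac{n_j}{1+x_jt}. \]
As $\sum n_j = d$, the integrand defining $F$ pulls back to $\sum_j n_jx_j/(1+x_ju)$. Thus $g_{\vec{n}}^*F(t) = \prod_j (1+x_jt)^{n_j}$. On the other hand, $R\pi_*\E(m)$ commutes with base change, so its pullback has class $\sum_j (n_j+m+1)[L_j]$ in $K$-theory. Both sides of \eqref{series} therefore pull back to $\prod_j (1+x_jt)^{n_j+m+1}$.
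\end{proof}

\end{document}
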